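# Word-hyperbolic monoids: rewriting, uniqueness and finite extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cain and Maltcev proved that confluent context-free monadic rewriting systems present word-hyperbolic monoids. They used this to find a word-hyperbolic monoid with no word-hyperbolic structure with uniqueness. We extend their rewriting theorem to an exact criterion and give a *finitely presented* counterexample to uniqueness, which no confluent monadic system can provide. We prove that uniqueness does hold for all left- or right-cancellative word-hyperbolic semigroups. We also prove that adjoining finitely many elements preserves word-hyperbolicity, answering the question of Duncan and Gilman that motivated the uniqueness problem. Finally, we show that semigroup free products preserve word-hyperbolicity, but monoid free products do not.

## 1. Introduction

Let a semigroup $S$ be generated by a finite alphabet $A$, and write $\overline w$ for the value of a word $w$. For $L\subseteq A^+$ put

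$$\mathrm{Tab}(L)=\{u\#_1v\#_2w^{\rm rev}:u,v,w\in L,\ \overline u\,\overline v=\overline w\},$$

$$\mathrm{Eq}(L)=\{u\#v^{\rm rev}:u,v\in L,\ \overline u=\overline v\}.$$

Following Duncan and Gilman [DG], we call $L$ a *word-hyperbolic structure* if it is regular, it maps onto $S$, and $\mathrm{Tab}(L)$ is context-free. A *cross-section* is a language mapping bijectively onto $S$. A structure has *uniqueness* if it is a cross-section.

For monoids one may allow the empty word $\varepsilon$. Neither this nor the choice of generators affects the existence of a structure, with or without uniqueness [DG, Theorems 3.4, 3.5; CM1, Proposition 4.1]. The *word problem* of a monoid is $\mathrm{Eq}(A^*)$. Inserting or deleting a marker shows that it is context-free exactly when $A^*$ is a word-hyperbolic structure.

### Previous results

**Rewriting.** Cain and Maltcev [CM1, Theorem 3.1] proved that $A^*$ is a word-hyperbolic structure for every monoid presented by a confluent context-free monadic system on $A$.

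**Uniqueness.** Hyperbolic groups have structures with uniqueness. Answering [DG, Question 2], Cain and Maltcev showed that the word-hyperbolic monoid

$$N=\langle a,b,c,d\mid ab^nc^nd=1\ (n\ge1)\rangle$$

has no regular cross-section [CM1, Example 4.2]. Brough, Cain and Pfeiffer [BCP] found a monoid with context-free word problem and no context-free cross-section. Neither example is finitely presentable (see Proposition 3.2).

Finitely presented monoids without regular cross-sections are known [OKK], even with linear Dehn function [CM3]. For word-hyperbolic monoids, Cain and Maltcev [CM2] asked whether a finitely presented one can be non-Markov, that is, can lack even a prefix-closed regular cross-section.

**Adjoining an identity.** The uniqueness problem arose from [DG, Question 1]: if $S$ is word-hyperbolic, is the monoid $S^1$ obtained by adjoining an identity word-hyperbolic? This is recorded as open in [CM4]. It was known when $S$ has a structure with uniqueness [DG], and when $s\in sS$ for every $s\in S$ (Kambites; see [NB]).

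**Free products.** Nyberg-Brodda [NB] proved closure under semigroup free products assuming "1-extendability", and under monoid free products assuming that the identities are uniquely represented. He left the unrestricted problem open.

### New results

**Theorem A.** For a monoid $M$ generated by a finite set $A$, the following are equivalent.

1. $A^*$ is a word-hyperbolic structure for $M$.
2. There are a finite alphabet $B\supseteq A$, a context-free monadic system $\mathcal R$ on $B$, and a rational relation $\rho$ on $B^*$ such that, for all $u,v\in A^*$,
$$\overline u=\overline v\iff u\to_{\mathcal R}^*u'\text{ and }v\to_{\mathcal R}^*v'\text{ for some }(u',v')\in\rho.$$
3. Condition 2 holds with $\mathcal R$ finite.

The Cain–Maltcev theorem is the implication $2\Rightarrow1$ when $B=A$ and $\rho$ is the identity. Theorem A is elementary, but the class it describes is strictly larger, since it contains the following monoid.

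**Theorem B.** There is an explicit finitely presented monoid with context-free word problem that has no context-free cross-section over any finite generating set. In particular it is word-hyperbolic, has no structure with uniqueness, and is not Markov.

This strengthens the examples of [CM1] and [BCP] and answers the question from [CM2].

**Theorem C.** Let $T$ be a subsemigroup of $S$ with $F=S\setminus T$ finite. Every word-hyperbolic structure for $T$ has a regular subset $L_0$ such that $L_0\cup F$ is a word-hyperbolic structure for $S$.

In particular, [DG, Question 1] has a positive answer.

**Theorem D.** Every word-hyperbolic structure for a left-cancellative or right-cancellative semigroup contains a word-hyperbolic structure with uniqueness.

**Theorem E.** The semigroup free product of two word-hyperbolic semigroups is word-hyperbolic. However, if $G$ is a hyperbolic group that is not virtually free, then the monoid free product $G*N$ is not word-hyperbolic.

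## 2. Preliminaries

A relation is *rational* if a finite two-tape automaton accepts it. We use the following standard facts [Be, HU].

- Rational relations are closed under union, inversion, composition, and intersection with finite unions of products of regular languages.
- Rational relations send regular languages to regular languages, and context-free languages to context-free languages.
- If $\rho$ is rational, then $\{u\#v^{\rm rev}:(u,v)\in\rho\}$ is context-free.
- Context-free languages are closed under union, concatenation, reversal, cyclic permutation, and intersection with regular languages.

In particular, a regular subset of a word-hyperbolic structure is again a structure, provided it still maps onto the semigroup.

A rewriting system is *monadic* if it is length-reducing and every right-hand side has length at most one. It is *context-free* if, for each right-hand side, the corresponding left-hand sides form a context-free language. For such a system, the set of words that reduce to a word of a given context-free language is context-free [BJW, Theorem 2.2].

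### The spine automaton

We use a standard decomposition of derivation trees. Let $C\subseteq A^*\#A^*$ be nonempty and context-free. Choose a grammar for $C$ in Chomsky normal form without useless symbols. Let $\Lambda(X)$ be the language generated by a nonterminal $X$.

Either every word of $\Lambda(X)$ contains exactly one $\#$, or none contains $\#$. Call $X$ *spinal* in the first case and *lateral* in the second. The productions of a spinal nonterminal $W$ have the forms $W\to YW'$, $W\to W'Y$ and $W\to\#$, where $Y$ is lateral and $W'$ is spinal.

The *spine automaton* has the spinal nonterminals as states. The start symbol is initial, and $W$ is final if $W\to\#$ is a production. There is an edge from $W$ to $W'$ labelled

- $(y,\varepsilon)$, for each production $W\to YW'$ and each $y\in\Lambda(Y)$;
- $(\varepsilon,y^{\rm rev})$, for each production $W\to W'Y$ and each $y\in\Lambda(Y)$.

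This automaton may have infinitely many edges. It accepts $\{(u,v):u\#v^{\rm rev}\in C\}$. Keeping only the edges with $|y|\le k$ gives a finite automaton $\mathcal A_k$, which accepts a rational subrelation $\rho_k$.

## 3. The rewriting criterion

**Proof of Theorem A.** The implication $3\Rightarrow2$ is trivial.

$2\Rightarrow1$. Let $\tilde B$ be a disjoint copy of $B$, and let $\tilde{\mathcal R}$ be the reversal of $\mathcal R$, written over $\tilde B$. The language $\{u\#\tilde v^{\rm rev}:(u,v)\in\rho\}$ is context-free. By [BJW], so is the set of words that reduce into it under $\mathcal R\cup\tilde{\mathcal R}$. Intersecting this set with $A^*\#\tilde A^*$ and erasing tildes gives $\mathrm{Eq}(A^*)$.

$1\Rightarrow3$. Take a grammar for $\mathrm{Eq}(A^*)$ as in Section 2. Let $B$ consist of $A$ and two letters $Y,\tilde Y$ for each lateral nonterminal $Y$. Put

$$I_Y=\{Y\}\cup(\Lambda(Y)\cap A),\qquad \tilde I_Y=\{\tilde Y\}\cup(\Lambda(Y)\cap A).$$

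For each production $X\to YZ$ with $X$ lateral, take the rules

$$yz\to X\quad(y\in I_Y,\ z\in I_Z),\qquad zy\to\tilde X\quad(y\in\tilde I_Y,\ z\in\tilde I_Z).$$

By induction on length, $w\in A^*$ reduces to a letter of $I_Y$ exactly when $w\in\Lambda(Y)$. Likewise, it reduces to a letter of $\tilde I_Y$ exactly when $w^{\rm rev}\in\Lambda(Y)$.

In the spine automaton, replace the labels coming from $W\to YW'$ by $I_Y\times\{\varepsilon\}$, and those coming from $W\to W'Y$ by $\{\varepsilon\}\times\tilde I_Y$. Let $\rho$ be the rational relation now accepted. A word reduces to $y_1\cdots y_n$ exactly when it is a product of words reducing to the respective letters $y_i$. Condition 3 follows. ∎

We next show that confluent monadic systems cannot yield Theorem B.

**Lemma 3.1.** Let $x_1\cdots x_n$, with $n\ge1$ and each $x_i$ a letter, be irreducible for a confluent monadic system on a possibly infinite alphabet. Then every word with the same value factors as $w_1\cdots w_n$ with $\overline{w_i}=\overline{x_i}$.

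*Proof.* The word reduces to $x_1\cdots x_n$. Undo the reductions one at a time. Each step replaces a letter or an empty word, so it can be performed inside one factor. ∎

**Proposition 3.2.** If a confluent monadic system on a finite alphabet presents a finitely presentable monoid, then its irreducible words form a regular cross-section.

*Proof.* Some finite set $\mathcal R_0$ of the rules presents the monoid. Let $m\ge1$ bound the lengths of their left-hand sides. It suffices to show that a nonempty word $x=x_1\cdots x_n$ is irreducible whenever all its factors of length at most $m$ are irreducible.

Let $D$ be the set of words $w_1\cdots w_n$ with $\overline{w_i}=\overline{x_i}$. Each block $w_i$ is nonempty, since $x_i$ and $\varepsilon$ are distinct irreducible words. An application of a rule of $\mathcal R_0$, in either direction, therefore takes place within at most $m$ consecutive blocks. These blocks together represent an irreducible factor of $x$, so by Lemma 3.1 the result is again in $D$.

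Thus $D$ contains every word with the same value as $x$. All words of $D$ have length at least $n$, so $x$ is irreducible. ∎

## 4. A finitely presented monoid without uniqueness

We use two classical ideas: defining relations can simulate a machine, as in Post's work on Thue's problem, and the invalid computation histories of a machine form a context-free language [Ha]. The difficulty is to keep the whole word problem context-free. Our machine returns a valid history unchanged after one round trip, while every invalid history eventually becomes zero.

### The presentation

The alphabet $\Sigma$ has twelve letters:

- end markers $\triangleright,\triangleleft$;
- plain letters $a,b,c$ and hatted letters $\hat a,\hat b,\hat c$;
- heads $r,q_b,q_c$;
- a letter $0$.

Put

$$i(b)=b,\qquad i(c)=ca,\qquad o(b)=ab,\qquad o(c)=c.$$

For $\sigma,\tau\in\{b,c\}$ and $t\in\{a,b,c\}$, take the following rules. A hat on a word is applied to each letter.

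$$\begin{aligned}
&(1)&\triangleright\, r\, i(\sigma)&\to\triangleright\, q_\sigma,\\
&(2)&q_\sigma\, a&\to\hat a\,q_\sigma,\\
&(3)&q_\tau\, i(\sigma)&\to\widehat{o(\tau)}\,q_\sigma,\\
&(4)&q_\tau\,\triangleleft&\to\widehat{o(\tau)}\,r\,\triangleleft,\\
&(5)&\hat t\,r&\to r\,t.
\end{aligned}$$

A *configuration* is a word in

$$\triangleright\,\{\hat a,\hat b,\hat c\}^*\,\{r,q_b,q_c\}\,\{a,b,c\}^*\,\triangleleft.$$

A word is *legal* if it is a factor of a configuration. Equivalently, it avoids $0$ and all its factors of length two are legal. Let $\Phi$ be the finite set consisting of $0$, the illegal words of length two, and

$$cb,\qquad cc,\qquad c\,\triangleleft,\qquad \triangleright\, r\,a,\qquad \triangleright\, r\,\triangleleft.$$

Define $M$ to be the monoid with generators $\Sigma$, relations (1)–(5), and relations $f=0$ for $f\in\Phi$. The letter $0$ represents a zero, since $0\Sigma\cup\Sigma0\subseteq\Phi$.

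In this section $\to$ refers only to rules (1)–(5), and $\approx$ is the congruence they generate. Let $Z$ be the set of words $\approx$-equivalent to a word of $\Sigma^*\Phi\Sigma^*$. It is an ideal of $\Sigma^*$ and a union of $\approx$-classes. Hence

$$\overline u=\overline v\iff u\approx v\ \text{ or }\ u,v\in Z.\tag{6}$$

### Derivations

**Lemma 4.1.** If $u\to v$, then $u$ is legal exactly when $v$ is, and they contain the same end markers. Every legal word has at most one successor and at most one predecessor.

*Proof.* The two sides of each rule are legal and contain the same end markers. Their first letters admit the same left neighbours, and their last letters admit the same right neighbours. This proves the first statement.

A legal word has at most one head, and each side of each rule has exactly one. Going forwards, the rule is determined by the head together with:

- for a head $q_\sigma$, its right neighbour;
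- for the head $r$, its left neighbour and, if that is $\triangleright$, its right neighbour.

Going backwards, the rule is determined by the head together with:

- for a head $q_\sigma$, its left neighbour;
- for the head $r$, its right neighbour and, if that is $\triangleleft$, its left neighbour. ∎

Consequently, if $u\approx v$ are legal, then $u\to^*v$ or $v\to^*u$.

Call an application of (1) or (4) a *turn*. Let $\theta$ consist of the pairs $(u,v)$ of legal words such that $v$ is obtained from $u$ in one of three ways:

- by a possibly empty sequence of rules (2) and (3);
- by a sequence of rules (5);
- by one turn.

In the first case $(u,v)=(xq_\sigma yz,\ xy'q_\tau z)$ or $u=v$, where $(y,y')$ labels a path from $q_\sigma$ to $q_\tau$ in the two-state automaton given by (2) and (3). In the second case $(u,v)=(x\hat yrz,\ xryz)$. The third case is a single local replacement. So $\theta$ is rational. Put

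$$\rho=\theta^5\cup(\theta^5)^{-1},$$

where the power denotes composition. Then $\rho$ is a symmetric rational subrelation of $\approx$. It relates the two ends of any derivation of legal words with at most two turns.

Only turns change the head between $r$ and $\{q_b,q_c\}$, so turns (1) and (4) alternate in any derivation. A legal word that is not a configuration lacks an end marker, so a derivation from it has at most one turn. Therefore:

**(a)** If $u$ is legal but not a configuration, its $\approx$-class is $\rho(u)$.

For $w\in\{a,b,c\}^*$ write $s(w)=\triangleright\,r\,w\,\triangleleft$. Inspection of the rules shows that a configuration without a successor has a factor in $\Phi$. Rules (2) and (3) shorten the part to the right of the head, and rule (5) shortens the part to its left. Therefore:

**(b)** Every configuration leads, with at most one turn, to a word of $\Sigma^*\Phi\Sigma^*$ or to some $s(w)$.

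The derivation from $s(w)$ completes a round trip exactly when

$$w=i(\sigma_1)a^{m_1}\cdots i(\sigma_k)a^{m_k}\qquad(k\ge1).$$

Otherwise it stops. After a round trip, which has two turns, it reaches $s(h(w))$, where

$$h(w)=a^{m_1}o(\sigma_1)\cdots a^{m_k}o(\sigma_k).$$

To analyse the partial map $h$, write

$$w=a^{n_0}\sigma_1a^{n_1}\cdots\sigma_ka^{n_k},\qquad \sigma_j\in\{b,c\}.$$

Put $\delta_j=1$ if $\sigma_j=c$, and $\delta_j=-1$ if $\sigma_j=b$. Then $h(w)$ is defined exactly when $k\ge1$, $n_0=0$, and $n_j\ge1$ whenever $\sigma_j=c$. The map $h$ preserves $\sigma_1,\dots,\sigma_k$ and acts on exponents by

$$(0,n_1,\dots,n_k)\longmapsto(n_1-\delta_1,\dots,n_k-\delta_k,0).\tag{7}$$

Thus $h$ is injective. Its set of fixed points is

$$V=\{w:\ k\ge1,\ n_0=n_k=0,\ n_j=n_{j-1}+\delta_j\text{ for }1\le j\le k\}.$$

These are the histories of a counter that starts and ends at zero.

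**Lemma 4.2.** If $w\notin V$, then $s(w)\in Z$. If $w\in V$, then $s(w)\notin Z$, and the $\approx$-class of $s(w)$ is a cycle with two turns.

*Proof.* Suppose all iterates $h^t(w)$ are defined. By (7) and induction on $t\le k+1$, the last $t$ exponents of $h^t(w)$ are determined by $\sigma_1,\dots,\sigma_k$. Applying this to both $w$ and $h(w)$ gives $h^{k+1}(w)=h^{k+1}(h(w))$. Injectivity now gives $w=h(w)$.

So if $w\notin V$, some iterate is undefined. The derivation from $s(w)$ then stops, and $s(w)\in Z$.

If $w\in V$, the derivation returns to $s(w)$ after one round trip. By Lemma 4.1 this cycle is a whole $\approx$-class. In each of its configurations, the plain letters form a suffix of $w=h(w)$, and only $s(w)$ contains $\triangleright\,r$. The word $w$ is nonempty, does not begin with $a$, and has an $a$ after every $c$. Hence no configuration on the cycle has a factor in $\Phi$. ∎

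### Proof of Theorem B

*The word problem is context-free.* Let $W=\{a,b,c\}^*\setminus V$. This language is context-free. Indeed, failure of $k\ge1$ or of $n_0=n_k=0$ is a regular condition, and a pushdown automaton can guess $j$ and check that $n_j\ne n_{j-1}+\delta_j$.

We have

$$Z=\Sigma^*\Phi\Sigma^*\ \cup\ \rho\bigl(\Sigma^*\Phi\Sigma^*\cup s(W)\bigr).$$

The right side lies in $Z$ by Lemma 4.2. Conversely, illegal words lie in $\Sigma^*\Phi\Sigma^*$. Legal words of $Z$ that are not configurations are covered by (a). Configurations in $Z$ are covered by (b) and Lemma 4.2. So $Z$ is context-free.

Now suppose $u\approx v$ and $u,v\notin Z$. Both words are legal. If they are not configurations, then $(u,v)\in\rho$ by (a). If they are, then by (b) and Lemma 4.2 they lie on a cycle with two turns, so again $(u,v)\in\rho$. By (6),

$$\mathrm{Eq}(\Sigma^*)=\{u\#v^{\rm rev}:(u,v)\in\rho\}\ \cup\ Z\#Z^{\rm rev},$$

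which is context-free.

*There is no context-free cross-section.* Suppose one exists over some finite generating set. Delete the representative of zero, and replace each generator by a word over $\Sigma$ with the same value. This gives a context-free language $K\subseteq\Sigma^*$ representing exactly the nonzero elements of $M$. By the preceding paragraph and Lemma 4.2,

$$\rho(K)\cap s(\{a,b,c\}^*)=s(V).$$

So $V$ is context-free.

However, $V\cap\{a,c\}^*\{a,b\}^*$ consists of one word for each $n\ge1$, the one with $\sigma_1\cdots\sigma_k=c^nb^n$. Its exponents are $0,1,\dots,n,\dots,1,0$, so its length is $n^2+2n$. These lengths contain no infinite arithmetic progression, which contradicts the pumping lemma. ∎

By Proposition 3.2, $M$ has no confluent monadic presentation on a finite alphabet. Thus Theorem A covers strictly more monoids than [CM1, Theorem 3.1], even among finitely presented ones.

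## 5. Finite extensions

The next lemma says that a rational part of the multiplication table already produces every product. Its proof replaces subtrees by shortest ones, a device familiar from the group case [MS, Gi]. Doing this one side at a time avoids any need for cancellation.

**Lemma 5.1.** Let $L$ be a word-hyperbolic structure, and let $P,Q\subseteq L$ be regular. There is a rational relation $\varphi\subseteq(P\#_1Q)\times L$ such that:

- $(x\#_1y,w)\in\varphi$ implies $\overline x\,\overline y=\overline w$;
- every element of $\overline P\,\overline Q$ equals $\overline w$ for some such pair.

*Proof.* We may assume $P$ and $Q$ are nonempty. Apply Section 2 to

$$C=\mathrm{Tab}(L)\cap P\#_1Q\#_2L^{\rm rev},$$

with $\#_2$ as the marker and $\#_1$ as an ordinary letter. Choose $k$ so that every lateral nonterminal generates a word of length at most $k$. Put $\varphi=\rho_k$. The first property is immediate.

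Given an element of $\overline P\,\overline Q$, choose $x\#_1y\#_2w^{\rm rev}\in C$ with $w$ representing it, and choose a derivation tree. Replace every maximal lateral subtree to the left of $\#_2$ by one with the same root label and yield of length at most $k$. This gives a word $x_0\#_1y_0\#_2w^{\rm rev}\in C$.

Now do the same on the right, obtaining $x_0\#_1y_0\#_2w_0^{\rm rev}\in C$. Then $(x_0\#_1y_0,w_0)\in\varphi$ and $\overline{w_0}=\overline{x_0}\,\overline{y_0}=\overline w$. ∎

**Proof of Theorem C.** Let $L\subseteq A^+$ be a structure for $T$. Regard the elements of $F$ as new letters representing themselves. For each $t\in T$ choose a representative $\ell_t\in L$.

Fix $f\in F$. Call a regular language $U\subseteq L$ *good* if

$$D_f(U)=\{u\#w^{\rm rev}:u\in U,\ w\in L\cup F,\ \overline uf=\overline w\}$$

is context-free. Finite unions of good languages are good. We construct a good language mapping onto $T$.

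*Constant pieces.* The representatives in $L$ of a fixed $t\in T$ form a context-free language. If $t=t_1t_2$ with $t_1,t_2\in T$, this follows by fixing the first two entries of $\mathrm{Tab}(L)$. Otherwise only single letters represent $t$. Hence a regular language $U\subseteq L$ is good whenever $\overline uf$ is constant on it.

For $g\in F$ put $Q_g=\{q\in A^*:\overline qf=g\}$, with the convention $\overline\varepsilon f=f$. This language is regular. An automaton reads $q$ from right to left and stores the current product while it lies in $F$. Once the product lies in $T$, it stays there. So the languages $L\cap Q_g$ and $L\cap aQ_g$, for $a\in A$, are good.

*The remaining pieces.* Fix $a\in A$ and $g\in F$ such that $t=\overline ag\in T$.

Apply Lemma 5.1 to $L$ and $\{\ell_{\overline a}\}$, then invert the relation and erase the second factor. This gives a rational relation $\psi_1\subseteq L\times L$ such that

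$$(v,x)\in\psi_1\implies\overline v=\overline x\,\overline a,$$

and whose domain $P_1$ represents all of $T\overline a$.

Apply the lemma in the same way to $P_1$ and $L\cap Q_g$. This gives a rational relation $\psi_2\subseteq L\times P_1$ such that

$$(u,v)\in\psi_2\implies\overline uf=\overline vg.$$

If $\varepsilon\in Q_g$, that is, if $g=f$, add the identity relation on $P_1$ to $\psi_2$. The implication still holds. Membership of a nonempty word in $Q_g$ depends only on its value. Hence the domain $U_{a,g}$ of $\psi_2$ represents every element $\overline{paq}$ with $p\in A^+$ and $q\in Q_g$.

Let $\psi$ be $\psi_2$ followed by $\psi_1$. It is rational, its domain is $U_{a,g}$, and $(u,x)\in\psi$ implies $\overline uf=\overline xt$. Therefore

$$D_f(U_{a,g})=\{u\#w^{\rm rev}:\ (u,x)\in\psi\text{ and }x\#_1\ell_t\#_2w^{\rm rev}\in\mathrm{Tab}(L)\text{ for some }x\}.$$

This is the image of $\mathrm{Tab}(L)$ under a rational relation. So $U_{a,g}$ is good.

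*The pieces cover $T$.* Let $u\in L$. If $\overline uf\in F$, then $u$ lies in some $L\cap Q_g$. Otherwise write $u=paq$, where $a\in A$ and $aq$ is the shortest suffix with $\overline{aq}f\in T$. Then $q\in Q_g$ for some $g$ with $\overline ag\in T$. If $p$ is empty, then $u\in L\cap aQ_g$. If not, $\overline u$ is represented in $U_{a,g}$.

*Conclusion.* Replace $L$ by the union of these finitely many good languages. It is still a structure for $T$, and now $D_f(L)$ is context-free. This property survives any further passage to a regular subset mapping onto $T$.

Lemma 5.1 treats its two factors alike. So the same argument, with products taken in the opposite order, handles the condition $f\overline u=\overline w$. Treat both sides of each $f\in F$ in succession, and call the final language $L_0$.

Split $\mathrm{Tab}(L_0\cup F)$ according to its first two entries. If both lie in $L_0$, we get $\mathrm{Tab}(L_0)$. If exactly one lies in $F$, we get the languages just treated, with fixed letters inserted. If both lie in $F$, we get the representatives of finitely many fixed products. All these languages are context-free. ∎

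Taking $S=T^1$ and fixing the second entry of the table to be $1$ gives the following substitute for uniqueness.

**Corollary 5.2.** Every word-hyperbolic structure contains a structure $L_0$ for which $\mathrm{Eq}(L_0)$ is context-free.

## 6. One-sided cancellation gives uniqueness

**Proof of Theorem D.** Suppose first that $S$ is left-cancellative, with structure $L\subseteq A^+$. By Corollary 5.2 we may assume that $\mathrm{Eq}(L)$ is context-free. It suffices to find a regular cross-section inside $L$.

Call $u\in L$ *shortest* if no shorter word of $L$ has the same value.

**Step 1: making equality rational.** Take a grammar for $\mathrm{Eq}(L)$ as in Section 2. Reversing its productions gives a second grammar for the same language. Let $\mu$ be a homomorphism from $A^*$ to a finite monoid recognizing $L$.

Choose $k\ge1$ such that, in both grammars, for every lateral $X$ and every $x\in\Lambda(X)$ there is $x'\in\Lambda(X)$ with $|x'|\le k$ and $\mu(x')=\mu(x)$. Call a node of a derivation tree *large* if its label is lateral and its yield is longer than $k$.

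Form a finite graph on the lateral nonterminals, with an edge from $X$ to $Y$ labelled

- $\varepsilon$, for each production $Y\to ZX$;
- $z$, for each production $Y\to XZ$ and each $z\in\Lambda(Z)$ with $|z|\le k$.

For lateral $X$, let $C_X$ be the set of words $s_1s_2$ such that, for some spinal production $W\to YW'$ with $Y$ lateral:

- $s_1$ labels a possibly empty path from $X$ to $Y$ in this graph;
- $s_2$ is the first component of the label of a path in $\mathcal A_k$ from $W'$ to a final state.

The language $C_X$ is regular.

Let $s\in C_X$. Since the grammar has no useless symbols, its start symbol derives $p_0Xs\#v_0^{\rm rev}$ for some words $p_0,v_0$. Thus $\overline{p_0xs}=\overline{v_0}$ for every $x\in\Lambda(X)$. Left cancellation gives

$$\overline{xs}=\overline{x's}\qquad(x,x'\in\Lambda(X),\ s\in C_X).\tag{8}$$

Consider the regular language

$$H=\bigcup_{X\text{ lateral}}A^*\,\{x\in\Lambda(X):k<|x|\le2k\}\,C_X.$$

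It contains no shortest word. Indeed, if $pxs\in L$ has the displayed form, choose $x'$ as in the definition of $k$. Then $px's$ lies in $L$, is shorter, and has the same value by (8).

We claim that $u\in H$ whenever a derivation tree for $u\#v^{\rm rev}$ has a large node to the left of $\#$. The large nodes with no large child have disjoint yields. Among those to the left of $\#$, choose the rightmost, with label $X$ and yield $x$. Then $k<|x|\le2k$.

Write $u=pxs$ accordingly. No node whose yield lies within $s$ is large. Following the tree from the chosen node up to its first spinal ancestor, and then down to $\#$, shows that $s\in C_X$. This proves the claim.

The reversed grammar similarly gives a regular language $H'$ with no shortest word. It contains $v$ whenever a tree for $u\#v^{\rm rev}$ in the original grammar has a large node to the right of $\#$.

Put $L_1=L\setminus(H\cup H')$. This is regular and contains every shortest word. For $u,v\in L_1$, no derivation tree of $u\#v^{\rm rev}$ has a large node. So the relation

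$$\eta=\{(u,v)\in L_1\times L_1:\overline u=\overline v\}=\rho_k\cap(L_1\times L_1)$$

is rational.

**Step 2: making the classes finite** (compare [Jo]). Take an automaton for $\eta$ with $n$ states and edge labels of the forms $(a,\varepsilon)$ and $(\varepsilon,a)$, where $a\in A$. Let $H''$ be the set of second components of successful paths that contain $n$ consecutive edges of the second form. This is a regular language.

Such a run of edges contains a loop. Deleting the loop gives a shorter word of $L_1$ with the same value, so $H''$ contains no shortest word. Hence $L_2=L_1\setminus H''$ is regular and maps onto $S$.

If $u,v\in L_2$ have the same value, then $|v|<n(|u|+1)$. So each element has finitely many representatives in $L_2$. Put $\eta_2=\eta\cap(L_2\times L_2)$.

**Step 3: choosing representatives.** This step is modelled on the treatment of asynchronously automatic groups [E, Chapter 7]. Order $A$, and give words the dictionary order, in which a word precedes its proper extensions.

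Let $J\subseteq A^+\times A^+$ consist of the pairs $(y,z)$ such that either $z$ has a smaller first letter than $y$, or $z$ is a single letter and a proper prefix of $y$. Then $J$ is a finite union of products of regular languages. For nonempty words, $v<u$ holds exactly when $(u,v)=(py,pz)$ for some $p\in A^*$ and $(y,z)\in J$.

Take a deterministic automaton for $L_2$. For each reachable state $e$, let $P_e$ be the regular language of words leading to $e$, and fix $p_e\in P_e$. For $p\in P_e$ and nonempty $y,z$, left cancellation gives

$$(py,pz)\in\eta_2\iff(p_ey,p_ez)\in\eta_2.$$

The language

$$Y_e=\{y:\ (y,z)\in J\text{ and }(p_ey,p_ez)\in\eta_2\text{ for some }z\}$$

is regular. The words of $L_2$ that are not least in their $\eta_2$-class form exactly the language $\bigcup_eP_eY_e$. Each class is finite, so it has a least word. Therefore $L_2\setminus\bigcup_eP_eY_e$ is a regular cross-section.

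**The right-cancellative case.** Append a marker $\#_3$ to the words of $\mathrm{Tab}(L)$, reverse them, and cyclically permute them to begin at $\#_2$. The resulting context-free language is

$$\{\#_2v^{\rm rev}\#_1u^{\rm rev}\#_3w:\ u,v,w\in L,\ \overline u\,\overline v=\overline w\}.$$

After adjusting markers, this is the table of $L^{\rm rev}$ for the opposite semigroup, which is left-cancellative. Apply the case already proved and reverse the resulting cross-section. ∎

## 7. Free products

**Proof of Theorem E.** Nyberg-Brodda calls $S$ *1-extendable* if it has a structure $L$ for which $L\cup\{\varepsilon\}$ is a structure for $S^1$. He proves that the semigroup free product of two 1-extendable word-hyperbolic semigroups is word-hyperbolic [NB]. By Theorem C, every word-hyperbolic semigroup is 1-extendable. This proves the first statement.

For the second, note that $G$ is word-hyperbolic by [Gi] and $N$ is word-hyperbolic by [CM1]. The monoid $G*N$ is presented on the alphabet $(G\setminus\{1\})\cup\{a,b,c,d\}$ by two kinds of rules:

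- $ab^nc^nd\to\varepsilon$ for $n\ge1$;
- rules replacing two group letters by their product, written as $\varepsilon$ if it is trivial.

This system is monadic. Its only overlaps involve three group letters and resolve by associativity, so it is confluent.

Let $B\subseteq G\setminus\{1\}$ be a finite monoid generating set for $G$. Suppose $G*N$ has a word-hyperbolic structure $L$, which we may take over $B\cup\{a,b,c,d\}$. Take a deterministic automaton for $L$ with $m$ states, and put

$$z=ab^mc^{m+m!}d.$$

Let $g_1\cdots g_k\in B^+$. The word $g_1z\cdots g_kz$ is irreducible. By Lemma 3.1, any representative of it in $L$ splits into factors representing its individual letters.

For each copy of $z$, consider the $m$ consecutive factors representing $b$. Two of the $m+1$ states at their boundaries coincide. This gives a loop representing $b^j$ for some $1\le j\le m$. Inserting $m!/j$ further copies of the loop changes the value of that copy of $z$ to

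$$ab^{m+m!}c^{m+m!}d=1.$$

Consequently there are states $e_0,\dots,e_k$, with $e_0$ initial and $e_k$ final, such that for each $i$ some word with value $g_i$ leads from $e_{i-1}$ to $e_i$.

Whenever some word with value $g\in B$ leads from a state $e$ to a state $e'$, fix one such word $w_{e,g,e'}$. Form a finite two-tape automaton with the same states, initial state and final states, and with an edge from $e$ to $e'$ labelled $(g,w_{e,g,e'})$ for each such triple. Its relation preserves values, has its outputs in $L$, and is defined on all of $B^+$.

The language $\{w\in L:\overline w=1\}$ is context-free, as one sees by fixing the first two entries of $\mathrm{Tab}(L)$. Its inverse image in $B^+$ under this relation is $\{x\in B^+:\overline x=1\}$, which is therefore context-free. By the Muller–Schupp theorem [MS, Du], a finitely generated group whose words representing $1$ form a context-free language is virtually free. This contradicts the choice of $G$. ∎
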